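# Herman rings and periods of K3 and Enriques surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the rotation numbers of a Herman ring on a projective K3 surface are ratios of periods of the holomorphic 2-form. In particular, a very general member of a lattice-polarized family has no Herman ring. Conversely, for Diophantine rotation vectors and Picard number at least 8, the resulting condition on the Hodge structure is sufficient up to isogeny. We deduce that Herman rings exist over number fields and on Enriques surfaces, where a single ring can occupy all but an arbitrarily small fraction of the volume. The Picard numbers of projective K3 surfaces with Herman rings are exactly 2, 3, …, 18.

## 1. Introduction

### Previous results

A compact Kähler surface with an automorphism of positive entropy is rational, or is bimeromorphic to a torus, a K3 surface or an Enriques surface [Ca1]. The *Fatou set* is the largest open set on which the iterates form a normal family. It is empty on tori, and can be nonempty on rational surfaces [Mc2, BK].

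McMullen [Mc1] constructed K3 automorphisms with Siegel disks. Oguiso [Og] found one whose entropy is the logarithm of the third smallest known Salem number. These surfaces cannot be projective. McMullen and Cantat [Ca2] asked whether the Fatou set can be nonempty on a projective K3 surface.

After work of Moncet [Mo] on birational maps and of Filip–Tosatti [FT] on canonical currents, Cao [Cao] answered this question in September 2026. He constructed a projective K3 surface, of Picard number at least 4, with a positive-entropy automorphism that rotates two products of annuli. His parameters come from Herman's normal form and a degree argument, which give no arithmetic information about the surface.

This paper asks which surfaces carry such domains.

### Definitions

Let $f$ be a positive-entropy automorphism of a projective K3 surface or an Enriques surface. It preserves the canonical volume, so each Fatou component $U$ is periodic. After replacing $f$ by an iterate, the closure of $\{f^n|_U\}$ is a torus $\mathbb R^d/\mathbb Z^d$ acting on $U$, with $d\in\{1,2\}$. If $d=2$, its generic orbit is a totally real 2-torus [BK, Proposition 1.1, Theorems 1.4 and 1.6].

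We call $d$ the *rank* of $U$, and call $U$ a **Herman ring** if $d=2$. A vector $\alpha\in\mathbb R^2$ representing $f|_U$ is a *rotation vector*. The numbers $1,\alpha_1,\alpha_2$ are then linearly independent over $\mathbb Q$. We call $\alpha$ *Diophantine* if there are $\gamma,\sigma>0$ with
$$\operatorname{dist}(k\cdot\alpha,\mathbb Z)\ge\gamma|k|^{-\sigma}\qquad(0\ne k\in\mathbb Z^2).$$

For a projective K3 surface $X$, let $\Omega$ be a nonzero holomorphic 2-form and $\omega$ its class. Let $\rho(X)$ be the Picard number and $T(X)=NS(X)^\perp\subset H^2(X,\mathbb Q)$. We identify $H_2$ with $H^2$. Two K3 surfaces are *isogenous* if their groups $H^2(\cdot,\mathbb Q)$ are Hodge isometric.

An **$\alpha$-triple** consists of $e,c_1,c_2\in T(X)$, with $e\neq0$, such that
$$\omega\cdot c_k=\alpha_k\,(\omega\cdot e)\qquad(k=1,2),\tag{1}$$
and either $e^2>0$, or $e^2=e\cdot c_1=e\cdot c_2=0$.

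### New results

**Theorem A.**

1. If a projective K3 surface $X$ has a Herman ring with rotation vector $\alpha$, then $T(X)$ contains an $\alpha$-triple.
2. In any positive-dimensional period domain of lattice-polarized projective K3 surfaces, the following holds outside a countable union of nowhere dense real-analytic subsets. No automorphism has a Herman ring. Moreover, every Fatou component of a positive-entropy automorphism carries a nonconstant holomorphic function invariant under an iterate.

**Theorem B.** Let $X$ be a projective K3 surface with $\rho(X)\ge8$, and let $\alpha$ be Diophantine. Then $X$ is isogenous to a K3 surface having a Herman ring with rotation vector $\alpha$ if and only if $T(X)$ contains an $\alpha$-triple.

If moreover $X$ has complex multiplication, then it is isogenous to a K3 surface with a Herman ring if and only if $\rho(X)\le16$.

**Theorem C.** Let $\lambda=21.266\ldots$ be the Salem number with minimal polynomial $x^4-20x^3-26x^2-20x+1$. Let $\alpha$ be Diophantine and $\varepsilon>0$. There is an Enriques surface $Y$ with an automorphism $g$ of entropy $\log\lambda$ having a Herman ring with rotation vector $\alpha$ and volume greater than $(1-\varepsilon)\operatorname{vol}(Y)$.

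If $1,\alpha_1,\alpha_2$ is a basis of a totally real cubic field, then $(Y,g)$ and its K3 cover can be chosen to be defined over a number field.

**Theorem D.** A projective K3 surface of Picard number $\rho$ with a Herman ring exists if and only if $2\le\rho\le18$.

To my knowledge, Theorem C gives the first nonempty Fatou set in positive entropy on an Enriques surface, the last remaining class in Cantat's list. It also gives the first on a projective K3 surface known to be defined over a number field.

In these examples the support of the measure of maximal entropy has relative volume less than $\varepsilon$. The normalized volume has metric entropy at most $\varepsilon\log\lambda$. Both facts follow because invariant measures on a Herman ring have zero entropy.

The main idea is that the obstruction in the KAM theorem is exactly a ratio of periods. A Diophantine ring therefore persists along a *linear* section of the period domain, where the arithmetic of quadratic forms applies. The strategy of starting near a degenerate real surface is due to Moncet and Cao. The Newton scheme in §3 is the classical one [Ar, He], combined with the classical relation between flux and mean rotation.

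Standard facts about K3 surfaces can be found in [Hu].

## 2. Rotation numbers are ratios of periods

Let $f$ be an automorphism of a K3 surface $X$ with $f^*\Omega=\Omega$. Let $\gamma$ be a loop, and let $C$ be a 2-chain with $\partial C=f\gamma-\gamma$. Since $X$ is simply connected, $\gamma=\partial D$ for some 2-chain $D$. Then $c=C+D-fD$ is an integral cycle, and
$$\int_c\Omega=\int_C\Omega.\tag{2}$$
We say that $c$ is obtained by *closing* $C$. If $L'$ is an oriented torus preserved by $f$ and disjoint from $C$, then
$$L'\cdot c=L'\cdot D-(f^{-1}L')\cdot D=0.\tag{3}$$

### Proof of Theorem A

Let $U$ be a Fatou component on which $f$ generates the torus $G=\mathbb R^d/\mathbb Z^d$, and let $\alpha\in\mathbb R^d$ represent $f$. Since $X$ is projective, an iterate of $f$ preserves $\Omega$. This iterate generates a dense subgroup of $G$, so $G$ preserves $\Omega$.

Let $\xi_k$ be the generating vector fields of $G$. The forms $\eta_k=i_{\xi_k}\Omega$ are holomorphic, closed and $G$-invariant. For a loop $\gamma$ in $U$, close the cylinder $(r,s)\mapsto(r\alpha)\cdot\gamma(s)$, $0\le r\le1$. By (2), the resulting class $c(\gamma)$ satisfies
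$$\omega\cdot c(\gamma)=\sum_k\alpha_k\int_\gamma\eta_k.\tag{4}$$

(1) Suppose $d=2$. The function $\kappa=\Omega(\xi_1,\xi_2)$ is constant, because $d\kappa=\mathcal L_{\xi_2}\eta_1=0$. It is nonzero because generic orbits are totally real.

Let $e$ be the class of an orbit map $G\to U$, so that $\omega\cdot e=\kappa$. Applying (4) to the two coordinate circles of this orbit, suitably oriented, gives classes $c_k$ with $\omega\cdot c_k=\alpha_k\kappa$. Any other orbit also represents $e$ and is disjoint from the first. Hence $e^2=0$, and $e\cdot c_k=0$ by (3).

Write $e=e_T+e_N$ with $e_T\in T(X)$ and $e_N\in NS(X)_{\mathbb Q}$. The class $e_N$ is $f$-invariant. It is therefore orthogonal to the hyperbolic plane in $NS(X)_{\mathbb R}$ spanned by the expanding and contracting eigenvectors. By the Hodge index theorem, either $e_N^2<0$, in which case $e_T^2>0$, or $e_N=0$. In both cases the projections of $e,c_1,c_2$ to $T(X)$ form an $\alpha$-triple.

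(2) Let $T$ be the rational orthogonal complement of the polarizing lattice. For linearly independent $e,c\in T$, the meromorphic function $(\omega\cdot c)/(\omega\cdot e)$ is nonconstant on each component of the period domain. So, outside a countable union of nowhere dense real-analytic subsets, no two periods have a real irrational ratio.

On such a surface, rank two is excluded by part (1). In rank one, $\int_\gamma\eta_1$ is the period of the torus swept out by $\gamma$ under $G$. By (4), its product with the irrational number $\alpha_1$ is also a period. Thus $\int_\gamma\eta_1=0$ for every loop $\gamma$, and $\eta_1=dH$ with $H$ holomorphic and nonconstant. Since $\eta_1(\xi_1)=0$, the function $H$ is $G$-invariant. ∎

### The formula without an invariant torus

Use the $\ell^1$ norm on $\mathbb C^2$, and put
$$A_R=\{\theta\in\mathbb C^2/\mathbb Z^2:|\operatorname{Im}\theta_1|+|\operatorname{Im}\theta_2|<R\},\qquad L=\mathbb R^2/\mathbb Z^2.$$

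A *chart* for $f$ is a holomorphic embedding $j:A_R\to X$ with $\int_Lj^*\Omega\neq0$, together with a holomorphic $\mathbb C^2$-valued map $P$ near $L$ such that $f(j(\theta))=j(\theta+P(\theta))$. Its *mean rotation vector* is
$$\operatorname{rot}(j)=\frac{\int_LP\,j^*\Omega}{\int_Lj^*\Omega}\in\mathbb C^2.$$

A chart with $P\equiv\alpha$, where $\alpha$ is Diophantine, is an *$\alpha$-collar*. Its image lies in a Herman ring with rotation vector $\alpha$. Indeed, the closure of the iterates on that Fatou component acts on the collar as the group of all real translations, and this action is faithful by the identity theorem.

**Lemma 1.** Suppose $f^*\Omega=\Omega$, and let $j$ be a chart. Put $e=j_*[L]$. There are integral classes $c_1,c_2$ with
$$\operatorname{rot}(j)_k=\frac{\omega\cdot c_k}{\omega\cdot e}.$$
These classes remain constant under continuous deformation of $(X,f,j,P)$.

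*Proof.* Define $K:[0,1]\times L\to A_R$ by $K(r,\theta)=\theta+rP(\theta)$, and put $\psi=K^*j^*\Omega$. By (2), the integral $\Phi(s)$ of $\psi$ over $[0,1]\times\{\theta_k=s\}$ is a period. It is continuous in $s$ and takes countably many values, so it is constant. Hence $\Phi=\pm\int\psi\wedge d\theta_k$.

The holomorphic 3-form $j^*\Omega\wedge d\theta_k$ on $A_R$ vanishes. Pulling it back by $K$ gives $\psi\wedge d\theta_k=-d(rP_k\psi)$. By Stokes' theorem and the invariance of $\Omega$,
$$\Phi=\pm\int_LP_k\,j^*\Omega.$$
So we obtain $c_k$ by closing the suitably oriented cylinder $jK([0,1]\times\{\theta_k=0\})$. Under deformation the chains $C$ and $D$ can be moved continuously, so the class is constant. ∎

## 3. Linearization and persistence

Write $\|\cdot\|_r$ for the supremum norm on $A_r$, and $[v]$ for the mean of $v$ on $L$. It is important that the threshold in the next proposition is independent of $R$.

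**Proposition 2.** Let $\alpha$ be Diophantine and $0<d\le1$. There is $\varepsilon_0(\alpha,d)>0$ with the following property.

Let $R>2d$. Let $F=\mathrm{id}+\alpha+p$ and $\Omega=w\,d\theta_1\wedge d\theta_2$, with $p$ and $w$ holomorphic on $A_R$. Assume that
$$F^*\Omega=\Omega\ \text{near }L,\qquad[w]=1,\qquad[pw]=0,\qquad\|p\|_R,\ \|w-1\|_R\le\varepsilon_0.$$
Then there is a holomorphic map $h=\mathrm{id}+u$ on $A_{R-d}$, with $\|u\|\le d/2$ and $\|Du\|\le1/2$, such that $F(h(\theta))=h(\theta+\alpha)$. The map $h$ is injective, and its image contains $A_{R-2d}$.

*Proof.* Constants $C$ depend only on $\alpha$.

Let $v$ be holomorphic on $A_r$ with $[v]=0$. Shifting the torus of integration shows that the $k$-th Fourier term of $v$ is bounded on $A_{r-\delta}$ by $\|v\|_r e^{-2\pi\delta|k|_\infty}$. So the unique solution of $u(\theta+\alpha)-u(\theta)=v(\theta)$ with $[u]=0$ satisfies
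$$\|u\|_{r-\delta}\le C\delta^{-\sigma-2}\|v\|_r\qquad(0<\delta<\min(1,r)).\tag{5}$$

*One step.* Put $\nu=\sigma+3$. Suppose the hypotheses hold on $A_r$ with bound $\epsilon$, where $\epsilon\delta^{-2\nu-1}$ is small. Since $[p]=[p(1-w)]$, we have $|[p]|\le\epsilon^2$.

Solve $u(\theta+\alpha)-u(\theta)=p-[p]$. On $A_{r-2\delta}$, both $u$ and $Du$ are bounded by $C\delta^{-\nu}\epsilon\le\delta/4$. The lifted tubes are convex, so $g=\mathrm{id}+u$ is injective there. By the contraction principle its image contains $A_{r-3\delta}$.

Thus $F'=g^{-1}Fg=\mathrm{id}+\alpha+p'$ is defined on $A_{r-4\delta}$, and
$$p'=p\circ g+u-u\circ F'.\tag{6}$$
Equivalently,
$$p'=[p]+(p\circ g-p)-\bigl(u(\theta+\alpha+p')-u(\theta+\alpha)\bigr).$$
The last term has norm at most $|p'|/4$. Cauchy's estimate therefore gives
$$\|p'\|_{r-4\delta}\le C\delta^{-\nu-1}\epsilon^2.$$

Put $\Omega'=g^*\Omega=w'\,d\theta_1\wedge d\theta_2$. This form is $F'$-invariant, and $|w'|\le4$. Holomorphic 2-forms on a surface are closed, so their integrals over homotopic tori agree. This gives $[w']=1$ and, by (6),
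$$[p'w']=\int_Lg^*(p\Omega)+\int_Lu\Omega'-\int_LF'^*(u\Omega')=0.$$

The invariance of $\Omega'$ reads $w'=(w'\circ F')\det DF'$. Hence, on $A_{r-6\delta}$,
$$|w'(\theta+\alpha)-w'(\theta)|\le C\delta^{-1}\|p'\|_{r-4\delta}.$$
Applying (5) to $w'-1$, we find that all the hypotheses hold for $(F',\Omega')$ on $A_{r-7\delta}$, with bound $C\delta^{-2\nu-1}\epsilon^2$.

*Iteration.* Take $\delta_n=2^{-n}d/16$ for $n\geq0$, so that $\sum7\delta_n<d$. Put $\epsilon_{n+1}=C\delta_n^{-2\nu-1}\epsilon_n^2$, starting from $\varepsilon_0$. The numbers $b_n=C(2/\delta_n)^{2\nu+1}\epsilon_n$ satisfy $b_{n+1}=b_n^2$.

For small $\varepsilon_0$, every step is therefore allowed, and $\sum(\|u_n\|+\|Du_n\|)$ is as small as we wish. The maps $g_0\circ\dots\circ g_n$ converge on $A_{R-d}$ to the required $h$. The last assertion again follows from convexity and the contraction principle. ∎

**Proposition 3 (persistence).** Let $(X_s,f_s)$ be a holomorphic family of K3 surfaces over a ball, with automorphisms preserving the 2-forms. Let $j_0:A_R\to X_0$ be an $\alpha$-collar, with classes $e,c_1,c_2$ as in Lemma 1. Let $0<R'<R$.

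For small $s$ there are embeddings $j_s:A_{R'}\to X_s$ converging to $j_0$ as $s\to0$. If $s$ is small and $\omega_s$ satisfies (1), then $f_s$ has an $\alpha$-collar whose image contains $j_s(A_{R'})$.

*Proof.* Choose $R'<R_1<R_2<R$ with $R_1-R'\le2$. The manifold $j_0(A_R)$ is Stein. By [Siu], it has a Stein neighborhood in the total space, and hence a neighborhood that retracts holomorphically onto it. The retraction and the projection to the base trivialize the family near $j_0(\overline{A_{R_2}})$. This gives embeddings $j_s:A_{R_2}\to X_s$ depending holomorphically on $s$.

The form $j_0^*\Omega_0$ is invariant under translation by $\alpha$, so its coefficient is constant. Normalize $\omega_s\cdot e=1$. Then, uniformly on $A_{R_1}$,
$$j_s^{-1}f_sj_s\to\mathrm{id}+\alpha,\qquad j_s^*\Omega_s\to d\theta_1\wedge d\theta_2.$$
By Lemma 1, equation (1) says that $\operatorname{rot}(j_s)=\alpha$. This is the condition $[pw]=0$. Apply Proposition 2 on $A_{R_1}$ with $d=(R_1-R')/2$. ∎

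## 4. An explicit family

Let $\beta\in\mathbb R^2$ with $2\beta_1,2\beta_2\notin\mathbb Z$, and put
$$q_k(z)=(z+z^{-1})(z+z^{-1}-2\cos\pi\beta_k).$$
This function has the four simple zeros $\pm i$ and $e^{\pm\pi i\beta_k}$. For $0<t<1/64$, let $X=X_{\beta,t}$ be the double cover of $\mathbb P^1\times\mathbb P^1$ defined by
$$y^2=1+t\,q_1(z_1)q_2(z_2).$$

The branch curve $z_1^2z_2^2(1+tq_1q_2)=0$ has bidegree $(4,4)$. It meets each of the lines $z_k=0,\infty$ transversally in four points. At a singular point in $(\mathbb C^*)^2$, both $q_1$ and $q_2$ would be critical. This is impossible, because their critical values on $\mathbb C^*$ have modulus at most 8. So $X$ is a K3 surface. With $z_k=e^{2\pi i\theta_k}$, its 2-form is
$$\Omega=\frac{d\theta_1\wedge d\theta_2}{y}.$$

The involution $\iota(z_1,z_2,y)=(z_1^{-1},z_2^{-1},-y)$ has no fixed point, since $y\ne0$ over $(\pm1,\pm1)$. Thus $X/\iota$ is an Enriques surface. This is an instance of Horikawa's model.

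### Two translations

Let $F_k$ be the fibre class of the genus one fibration $z_k$. Let $S_k^\pm$ be the closure of the curve $\{z_k=e^{\pm\pi i\beta_k},\ y=1\}$. The curves $S_2^\pm$ are sections of $z_1$. Let $\tau_2$ be the translation along the fibres of $z_1$ that takes $S_2^-$ to $S_2^+$. Define $\tau_1$ symmetrically. Both are automorphisms preserving $\Omega$.

Put $v_k=[S_k^+]-[S_k^-]$. The only nonzero products among $F_1,F_2,v_1,v_2$ are
$$F_1\cdot F_2=2,\qquad v_1^2=v_2^2=-4.$$
Let $M$ be the rational span of these four classes.

**Lemma 4.** On $H^2(X,\mathbb Q)$,
$$\tau_{2*}x=x+(x\cdot F_1)v_2+(2\,x\cdot F_1-x\cdot v_2)F_1,\tag{7}$$
and symmetrically for $\tau_1$. The involution $\iota$ acts trivially on $M$ and commutes with $\tau_1$ and $\tau_2$.

*Proof.* The fibres of $z_1$ over $0$ and $\infty$ are smooth. Any other fibre has the form $y^2=1+aq_2(z)$. If it is reducible, then $1+aq_2=r^2$ for a Laurent polynomial $r$, and $r(1/z)=\pm r(z)$. The minus sign would make $r$ a multiple of $z-1/z$. This is impossible because $\cos\pi\beta_2\ne0$.

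Thus $S_2^+$ and $S_2^-$ meet the same one of the two components $y=\pm r$. Consequently $\tau_2$ preserves every fibre component, and $v_2$ is orthogonal to all of them. So (7) holds for fibre components.

For a section $S$, the class $\tau_2S-S-v_2$ is vertical and orthogonal to all fibre components. It is therefore a multiple of $F_1$, and the equality $(\tau_2S)^2=S^2$ gives (7). Sections and fibre components span $NS(X)$. On $T(X)$, both sides of (7) are the identity, since $\tau_2$ preserves $\Omega$.

Finally, $\iota_*F_k=F_k$ and $\iota_*[S_k^\pm]=F_k-[S_k^\mp]$. So $\iota_*$ fixes $M$ pointwise, and by (7) it commutes with $\tau_{k*}$. The automorphism group of a K3 surface acts faithfully on $H^2$. ∎

By (7), both translations act trivially on $M^\perp$. Identify $x_1F_1+x_2F_2+mv_2+nv_1$ with the Hermitian matrix
$$H=\begin{pmatrix}x_1&m+in\\ m-in&x_2\end{pmatrix}.$$
Then $\tau_k$ acts on $M$ by $H\mapsto B_kHB_k^*$, where
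$$B_1=\begin{pmatrix}1&0\\-2i&1\end{pmatrix},\qquad B_2=\begin{pmatrix}1&2\\0&1\end{pmatrix}.$$
A word in $B_1,B_2$ with eigenvalues $\mu^{\pm1}$ acts on $M$ with eigenvalues $|\mu|^{\pm2}$ and $(\mu/\bar\mu)^{\pm1}$. If $|\mu|>1$, this action is semisimple, and the entropy is $\log|\mu|^2$ by the Gromov–Yomdin theorem.

We use two choices of an automorphism $f$ and a subspace $V\subset H^2(X,\mathbb Q)$.

**Case E.** Let $f=\tau_2\tau_1$ and $V=\ker(\iota_*+1)\subset M^\perp$. The space $V$ has signature $(2,10)$. The trace of $B_2B_1$ is $2-4i$, so
$$|\mu|^2+|\mu|^{-2}=\tfrac12\bigl(|2-4i|^2+|(2-4i)^2-4|\bigr)=10+8\sqrt2.$$
Thus $|\mu|^2$ is the number $\lambda$ of Theorem C.

**Case K.** Let $f=\tau_2^{-200}\tau_1^2\tau_2^3\tau_1\tau_2\tau_1^{-1}\tau_2^4\tau_1^{-1}$ and $V=\ker(f_*-1)$. Multiplication gives
$$B_1^2B_2^3B_1B_2B_1^{-1}B_2^4B_1^{-1}=\begin{pmatrix}33+804i&400+8i\\3232-2i&97-1604i\end{pmatrix}.$$
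The matrix of $f$ therefore has the real trace $-1292670$. So $\mu$ is real, $f$ has positive entropy, and $V$ has signature $(2,18)$.

In both cases $f$ fixes $V$ pointwise, $\omega\in V_{\mathbb C}$, and $V^\perp$ contains a class of positive square. The exponent sums of $\tau_1$ and $\tau_2$ in $f$ form an invertible matrix $\Delta$, equal to $\operatorname{diag}(1,1)$ in Case E and $\operatorname{diag}(1,-192)$ in Case K.

### Large collars

**Proposition 5.** Fix a Diophantine $\alpha$ and one of the two cases. Let $\mathcal B$ be a closed disk centred at $\Delta^{-1}\alpha$ on which $2\beta_1,2\beta_2\notin\mathbb Z$.

For all large $R$, there is a surface $X_R=X_{\beta,t}$, with $\beta\in\mathcal B$, on which $f$ has an $\alpha$-collar. The image $U$ of this collar is disjoint from $\iota U$. For the volume $\Omega\wedge\bar\Omega$ and some constant $b>0$,
$$\operatorname{vol}(U)\ge bR^2,\qquad\operatorname{vol}\bigl(X_R\setminus(U\cup\iota U)\bigr)=O(R).$$

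*Proof.* Fix a small $\eta>0$, independent of $R$, and put $t=\eta e^{-4\pi R}/64$. Write $a_k=|\operatorname{Im}\theta_k|$. Since $|q_k|\le8e^{4\pi a_k}$, we have $|tq_1q_2|\le\eta$ on $A_R$. So $X$ has two sheets over $A_R$, and $\iota$ exchanges them. Let $j:A_R\to X$ be the sheet on which $y=1+O(\eta)$.

*The collar.* The vector field $y\,\partial/\partial\theta_2$ is translation-invariant on each smooth fibre of $z_1$. It carries $S_2^-$ to $S_2^+$ in the complex time
$$\int_{-\beta_2/2}^{\beta_2/2}\frac{d\theta_2}{y}=\beta_2+O(\eta).$$
Its flow for this time is therefore $\tau_2$. Hence, in the coordinates $j$, the map $\tau_2$ has holomorphic displacement $(0,\beta_2)+O(\eta)$ on $A_{R-1}$. This extends to the singular fibres by continuity. The same argument applies to $\tau_1$.

For small $\eta$, it follows that $f$ has displacement
$$P=\Delta\beta+O(\eta)\quad\text{on }A_{R-2},$$
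uniformly in $R$ and $\beta\in\mathcal B$.

Both $P$ and $y$ are real on $L$. So $\operatorname{rot}(j)=\Delta\beta+O(\eta)$ is a continuous $\mathbb R^2$-valued function of $\beta$. For small $\eta$, the map
$$\beta\mapsto\beta-\Delta^{-1}(\operatorname{rot}(j)-\alpha)$$
sends $\mathcal B$ into itself. By Brouwer's theorem, $\operatorname{rot}(j)=\alpha$ for some $\beta$. For this $\beta$ we have $P-\alpha=O(\eta)$.

Choose $\eta$ so small that Proposition 2 applies with $d=1$. We obtain an $\alpha$-collar $jh:A_{R-3}\to X$ whose image satisfies
$$j(A_{R-4})\subset U\subset j(A_R).$$

*The volume.* On each sheet, the volume density is a constant multiple of $|1+tq_1q_2|^{-1}$ with respect to Lebesgue measure in $\theta$. Therefore $\operatorname{vol}(U)\ge bR^2$, and the part of $X$ over $A_R\setminus A_{R-4}$ has volume $O(R)$.

It remains to integrate over the complement of $A_R$. By symmetry, it suffices to treat the region $a_1\ge\max(a_2,R-a_2)$. There $a_1\ge R/2$, so for large $R$,
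$$|q_1|\ge\tfrac12e^{4\pi a_1},\qquad|dq_1/d\theta_1|\ge|q_1|.$$
Fix $\theta_2$ with $q_2\neq0$. The substitution $\zeta=tq_1q_2$ is at most four-to-one. It bounds the integral in $\theta_1$ by
$$4\int_{|\zeta|\ge m}\frac{d\mathrm{Area}(\zeta)}{|\zeta|^2|1+\zeta|}\le C\log\Bigl(1+\frac1m\Bigr),$$
where
$$m=\frac{\eta}{128}\,Q\,e^{4\pi\max(2a_2-R,\,0)},\qquad Q=|q_2|e^{-4\pi a_2}.$$
We have $Q\ge1/2$ for $a_2\ge1$. On $\{a_2\le1\}$, the integral of $|\log Q|$ is bounded uniformly in $\beta$. Hence the integral of $\log(1+1/m)$ over $\theta_2\in\mathbb C/\mathbb Z$ is $O(R)$. ∎

## 5. Moving the periods

### The linear section

On $X_R$, take the classes given by Lemma 1 for the chart $j$. The charts $j\circ(\mathrm{id}+su)$, $0\le s\le1$, deform $j$ to the collar $jh$. So the same classes serve for the collar.

The cylinders defining these classes lie in $j(L)$, because $P$ is real on $L$. The torus $L'=jh(L+(2i,0))$ is $f$-invariant and homologous to $j(L)$. Both $L'$ and $\iota L'$ are disjoint from $j(L)$. By (3), the classes $[L']$ and $[\iota L']$ are orthogonal to all three classes.

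From now on, let $e,c_1,c_2$ denote the orthogonal projections of the three classes to $V$. Then $e=[L']$ in Case K, and $e=\frac12([L']-[\iota L'])$ in Case E. In both cases
$$e^2=e\cdot c_1=e\cdot c_2=0.$$
Let $W$ be the span of $e,c_1,c_2$, and put
$$\Lambda=\{\omega\in V_{\mathbb C}:\ \omega^2=0,\ \ \omega\cdot\bar\omega>0,\ \ \omega\cdot e=1,\ \ \omega\cdot c_k=\alpha_k\}.$$
The normalized period $\omega_R$ of $X_R$ lies in $\Lambda$. In particular $\dim W=3$. We need three facts.

**(i)** *The Gram matrix of $e,c_1,c_2$ is $\Gamma=\operatorname{diag}(0,\Gamma_0)$, where $\Gamma_0$ is negative definite and independent of $R$.*

Indeed, $W$ lies in the Lorentzian space $(\operatorname{Im}\omega_R)^\perp\subset V_{\mathbb R}$ and is orthogonal to its isotropic vector $e$. So $W/\mathbb Qe$ is negative definite. Independence of $R$ follows from Lemma 1, because the charts $j$ form a continuous family over the contractible set of parameters $(\beta,R)$.

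**(ii)** *We have $\omega_R\cdot\bar\omega_R\to\infty$ as $R\to\infty$.*

This follows from Proposition 5, since $\int_Lj^*\Omega=1+O(\eta)$.

**(iii)** *Every $\omega\in\Lambda$ close enough to $\omega_R$ is the period of a projective K3 surface $X'$ with an automorphism that has the same entropy as $f$ and has an $\alpha$-collar. In Case E, given $\varepsilon$, if $R$ is large and $\omega$ is close enough to $\omega_R$, then $X'$ covers an Enriques surface as in the first assertion of Theorem C.*

To see this, use the local Torelli theorem to identify the base of the universal deformation of $X_R$ with a neighborhood in the period domain. The automorphism $f$ fixes pointwise the locus of periods in $\mathbb P(V_{\mathbb C})$, so it extends to the family over this locus. The fibres are projective, because $V^\perp$ contains a rational class of positive square. Proposition 3 provides the collar.

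In Case E, the involution $\iota$ extends too. It remains free and commutes with $f$. The new collar lies near a compact subset of the old one, so it is disjoint from its image under $\iota$ and embeds in the quotient. Take $R'$ in Proposition 3 close to the width of the old collar. Then the new collar occupies a fraction $1-O(1/R)$ of the volume of the quotient. Entropy is unchanged by this finite quotient.

### Realizing a Hodge structure

**Proposition 6.** Let $T$ be a rational quadratic space of signature $(2,r-2)$, with $r\le\dim V-6$. Let $\omega\in T_{\mathbb C}$ satisfy $\omega^2=0$ and $\omega\cdot\bar\omega>0$, and assume that $\omega$ is orthogonal to no nonzero vector of $T$. Suppose that $(T,\omega)$ contains an $\alpha$-triple.

Then, for all large $R$, every neighborhood of $\omega_R$ in $\Lambda$ contains the period of a surface $X'$ with $T(X')$ Hodge isometric to $T$.

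*Proof.* Let $e',c_1',c_2'$ be the triple and $\Gamma'$ its Gram matrix. Normalize $\omega\cdot e'=1$. The three vectors are linearly independent, because $1,\alpha_1,\alpha_2$ are.

*Step 1: an embedding with period in $\Lambda$.* Let $s>0$ be a small rational number, and put $\Gamma''=\Gamma-s^2\Gamma'$. The lower right $2\times2$ block of $\Gamma''$ is negative definite. If $e'^2>0$, its Schur complement is $-s^2e'^2+O(s^4)$, so $\Gamma''$ is negative definite. Otherwise the first row and column of $\Gamma''$ vanish. By (i), the required smallness of $s$ does not depend on $R$.

Let $N$ be the quotient of $(\mathbb Q^3,\Gamma'')$ by its radical, with generators $e'',c_1'',c_2''$. It is negative definite, and $\dim(T\oplus N)\le\dim V-3$.

By the Hasse–Minkowski theorem [Se, Chapter IV], a nondegenerate rational form of rank at least 4 represents every nonzero rational number that it represents over $\mathbb R$. Applying this successively to an orthogonal basis gives an isometric embedding $T\oplus N\hookrightarrow V$.

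The vectors $se'+e''$ and $sc_k'+c_k''$ are linearly independent and have Gram matrix $\Gamma$. By Witt's extension theorem, we may assume that they are $e$ and $c_k$. Then $\omega/s\in\Lambda$.

*Step 2: matching the norm.* By (ii), the number
$$s_R=\Bigl(\frac{\omega\cdot\bar\omega}{\omega_R\cdot\bar\omega_R}\Bigr)^{1/2}$$
is small for large $R$. Fix such an $R$, and choose the rational number $s$ very close to $s_R$. Write $\omega_R=x+iy$ and $\ell=s_R/s$. Then
$$\omega'=x+\tfrac12(\ell^2-1)(x^2)\,e+i\ell y$$
lies in $\Lambda$, is as close to $\omega_R$ as we wish, and has the same Hermitian norm as $\omega/s$.

*Step 3: approximation.* We claim that a product of reflections in vectors of $W^\perp_{\mathbb R}\subset V_{\mathbb R}$ takes $\omega/s=x_1+iy_1$ to $\omega'=x_2+iy_2$. Such reflections preserve $\Lambda$.

The vectors $y_1,y_2$ lie in $W_{\mathbb R}^\perp$ and have the same positive square. If $y_1-y_2$ is not isotropic, reflect in it. Otherwise reflect in $y_1+y_2$ and then in $y_2$. So we may assume $y_1=y_2$.

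Now $x_1-x_2$ is orthogonal to $W$ and to $y_2$. If it is not isotropic, reflecting in it proves the claim. If it is isotropic, then it is a multiple of $e$, since $y_2^\perp$ is Lorentzian. The relations $x_1^2=x_2^2$ and $x_2\cdot e=1$ then force $x_1=x_2$. This proves the claim.

Approximate the reflection vectors by rational vectors of $W^\perp$. We obtain a rational isometry $g$ of $V$, fixing $W$ pointwise, such that $g(\omega/s)\in\Lambda$ is arbitrarily close to $\omega'$. The surface with this period has transcendental space $gT$. ∎

### Proofs of Theorems B, C and D

We recall the following from [Za]. The algebra $E=\operatorname{End}_{\rm Hdg}T(X)$ is a totally real field or a CM field. It acts on $\omega$ through an embedding $E\subset\mathbb C$, and the adjoint of $a\in E$ is $\bar a$. The surface has *complex multiplication* if $E$ is a CM field and $\dim_ET(X)=1$.

Suppose that $\alpha_1,\alpha_2\in E\cap\mathbb R$, with $1,\alpha_1,\alpha_2$ linearly independent over $\mathbb Q$. Then $\alpha$ is Diophantine, as one sees by taking the norm of $k_0+k\cdot\alpha$. Moreover,
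$$(e',\ \alpha_1e',\ \alpha_2e')\ \text{ is an $\alpha$-triple for every }e'\in T(X)\text{ with }e'^2>0.\tag{8}$$

**Proof of Theorem B.** Necessity is Theorem A. For sufficiency, use Case K, where $\dim V=20$. Since $\dim T(X)\le14$, Proposition 6 and (iii) give a surface $X'$ with the required ring and with $T(X')$ Hodge isometric to $T(X)$. By Witt's theorem, this isometry extends to $H^2(\cdot,\mathbb Q)$.

Now suppose that $X$ has complex multiplication, so that $[E:\mathbb Q]=22-\rho(X)$. If $\rho(X)\le16$, then $E\cap\mathbb R$ has degree at least 3, and (8) applies. Conversely, all ratios of periods of a surface isogenous to $X$ lie in $E$. By Theorem A, a Herman ring gives three linearly independent elements $1,\alpha_1,\alpha_2$ of $E\cap\mathbb R$. Hence $[E:\mathbb Q]\ge6$. ∎

**Proof of Theorem C.** The first assertion is (iii) in Case E.

For the second, let $K\subset\mathbb R$ be the cubic field and put $E=K(i)$. Choose $b\in K$ that is positive in the given real embedding and negative in the other two. Give $T=E$ the bilinear form $\operatorname{Tr}_{E/\mathbb Q}(bx\bar y)$, which has signature $(2,4)$.

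Let $\omega\in T_{\mathbb C}$ be an eigenvector for the given embedding $E\subset\mathbb C$. Then $\omega^2=0$ and $\omega\cdot\bar\omega>0$, and no nonzero rational vector is orthogonal to $\omega$. Formula (8) gives an $\alpha$-triple in $T$.

Since $\dim T=6=\dim V-6$, Proposition 6 applies in Case E. Together with (iii), it gives a pair $(Y,g)$ with the required ring, whose K3 cover $X'$ has complex multiplication by $E$.

Every projective K3 surface with complex multiplication is defined over a number field [PS, Theorem 4; Ri, Corollary 3.9.4]. Since $X'$ has no nonzero holomorphic vector fields, its automorphism scheme is discrete. So $f$ and $\iota$ are defined over a finite extension, and hence so is $(Y,g)$. ∎

**Proof of Theorem D.** Positive entropy requires $\rho\ge2$. Suppose that $X$ has a Herman ring. By Theorem A, the $\mathbb Q$-vector space $\omega\cdot T(X)\subset\mathbb C$ contains three linearly independent elements lying on one real line through $0$. It is not contained in that line, because $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ are linearly independent. So $\dim T(X)\ge4$, that is, $\rho\le18$.

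Conversely, let $2\le\rho\le18$. Use Case K and write $\omega_R=x+iy$. Choose a rational vector $v\in W^\perp$ close to $y$. The space $v^\perp\subset V$ is nondegenerate, has dimension 19, and contains $W$. Choose rational linear coordinates on it, the first three being the products with $e,c_1,c_2$.

The orthogonal projection of $x$ to $v^\perp_{\mathbb R}$ is close to $x$, and its first three coordinates are $1,\alpha_1,\alpha_2$. Perturb its other sixteen coordinates so that all nineteen span a $\mathbb Q$-vector space of dimension $21-\rho$. This is possible because $3\le21-\rho\le19$. Call the resulting vector $x'$. Then
$$\omega=x'+i\,(x'^2/v^2)^{1/2}\,v$$
lies in $\Lambda$ and is close to $\omega_R$. The smallest rational subspace whose complexification contains $\omega$ has dimension $22-\rho$. By (iii), the corresponding surface has Picard number $\rho$ and a Herman ring. ∎

## 6. What is not proved

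Theorem A does not show that the very general Fatou set is empty. It leaves open the possibility of rank one components with a holomorphic first integral. Theorem B says nothing about non-Diophantine rotation vectors. Its hypothesis $\rho\ge8$ is used only for the embedding in Step 1 of Proposition 6, and I do not know whether it can be removed.
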